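\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cB{\mathcal{B}}

\title[Global stability of boundary spike-layers]{Boundary spike-layer solutions of the singular Keller-Segel system: a Lyapunov functional and global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behavior of the Keller-Segel model with logarithmic sensitivity and nutrient consumption in a ball, where the cells cannot cross the boundary and the nutrient concentration is prescribed on it. For each cell mass there is a unique steady state, which is a boundary spike-layer when the nutrient diffusion coefficient $\e$ is small. It was known to attract small radial perturbations. We prove that it attracts radial solutions of arbitrary size. In dimensions one and two, for every chemotactic coefficient $p\ge2$ and every mass, there is $\e_0>0$ such that for $\e\le\e_0$ all radial solutions with that mass are global and converge exponentially to the steady state, at a rate proportional to $\e$. In every dimension $n\ge2$, the same conclusion holds for all $\e\le1/2$ and an explicit class of data which does not depend on $\e$ and contains the uniform states of small density. The proofs rest on a Lyapunov functional in which the relative mass distribution of the cells is weighted by a negative power of the evolving nutrient concentration. With this weight the two coupling terms cancel at the nonlinear level, so that no a priori lower bound on the nutrient is needed.
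\end{abstract}

\maketitle

\section{Introduction}
To describe the bands of bacteria observed by Adler \cite{Adler}, Keller and Segel \cite{KS} introduced a model in which cells move up the logarithmic gradient of a nutrient that they consume. When the nutrient is supplied through the boundary of a container $\Omega\subset\R^n$, as in the experiment of \cite{Tuval}, the model with linear consumption takes the form
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\nabla\cdot(pu\nabla\log w)\quad&\mbox{in }\Omega,\\
w_t=\e\Delta w-uw&\mbox{in }\Omega,\\
(\nabla u-pu\nabla\log w)\cdot\nu=0,\quad w=b\quad&\mbox{on }\partial\Omega,\\
(u,w)(x,0)=(u_0,w_0)(x)&\mbox{in }\Omega.
\end{cases}
\end{equation}
Here $u$ is the cell density, $w$ is the nutrient concentration, $\nu$ is the outer normal, and $p,\e,b$ are positive constants. The mass $m=\int_\Omega u\,dx$ is conserved. In the experiment, an initially well-mixed suspension develops a thin layer of cells at the surface where the nutrient enters. The basic question about \eqref{KS} is whether its solutions do the same.

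Much of the large-data theory concerns homogeneous Neumann conditions, under which no such layer is sustained. For the singular system, large solutions on an interval were treated in \cite{TWW}, generalized solutions in the plane in \cite{W16}, and renormalized radial solutions in higher dimensions in \cite{W18}. For the linear sensitivity, where $\log w$ is replaced by $w$, global classical solutions were recently obtained in all dimensions \cite{SWY}.

Less is known when the nutrient is supplied at the boundary. For the linear sensitivity, the steady state and its boundary layer were analyzed in \cite{LWY}, global radial solutions were constructed in \cite{LW}, and local stability was proved in \cite{HW,LL}. Convergence to the steady state was shown in \cite{FLM} for a parabolic-elliptic version with small Robin data. A local stability theorem for a model with nutrient-dependent motility can be found in \cite{CLS}. For \eqref{KS} itself, Carrillo, Li and Wang \cite{CLW} found the steady state on the half-line explicitly and proved that it is locally stable.

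The starting point of this paper is the work of Carrillo, Li, Wang and Yang \cite{CLWY}. They showed that in a smooth bounded domain \eqref{KS} has exactly one positive steady state $(U,W)$ of mass $m$ (see also \cite{AL}). It is determined by
\begin{equation}\label{steady}
U=\lambda W^p,\qquad \e\Delta W=UW\ \mbox{ in }\Omega,\qquad W=b\ \mbox{ on }\partial\Omega,\qquad \lambda=\frac{m}{\int_\Omega W^pdx}.
\end{equation}
At a small distance $d$ from the boundary, $U$ is comparable to $\e^{-1}(1+d/\e)^{-2}$ and $W$ to $(1+d/\e)^{-2/p}$ as $\e\to0$. This is why $(U,W)$ is called a boundary spike-layer. They also proved that, in a ball of dimension $n\le3$, it attracts the radial solutions which start sufficiently close to it in $H^2$.

Local stability does not explain how the layer forms, because a datum close to $(U,W)$ already contains the layer. The simulations in \cite{CLWY} start from constants, and they suggest that the steady state attracts solutions from far away. To our knowledge, no convergence result of this kind has been published for \eqref{KS}, even on an interval. The present paper has the following goals.
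\begin{enumerate}
\item[(G1)] Find a Lyapunov functional for radial solutions of \eqref{KS} which decreases at any distance from the steady state (see Propositions \ref{prop-low} and \ref{prop-high});
\item[(G2)] Prove that for $n=1,2$, $p\ge2$, any mass and small $\e$, every radial solution converges to the boundary spike-layer (see Theorem \ref{th-low});
\item[(G3)] Prove that in every dimension $n\ge2$ the spike-layer forms from an explicit class of data independent of $\e$ (see Theorem \ref{th-high}).
\end{enumerate}
\vspace{0.2cm}

\noindent{\bf Strategy of the proofs and structure of the paper}. We take from \cite{CLW,CLWY} the use of the relative mass distribution and of $\log w$, and the observation that $\log W$ is subharmonic. Let
\[
\phi(r,t)=\int_0^r(u-U)\varrho^{n-1}d\varrho,\qquad \psi=\log(W/w).
\]
The basic energy in \cite[Section 6]{CLWY} is quadratic in $(\phi,\psi)$, with the weight $1/U$ on $\phi^2$. Its derivative contains cubic terms involving $\psi_r$, which are absorbed there by the smallness of the perturbation.

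For (G1), we replace $1/U=1/(\lambda W^p)$ by the time-dependent weight $Y=1/(\lambda w^p)$. The cell flux is then $-Y^{-1}\nabla(uY)$, and the chemotactic term reduces exactly to $-\int(e^{p\psi}-1)(u-U)$. This is cancelled by the derivative of $\int G(\psi)$ if $G'(\psi)=e^{p\psi}-1$. Where $w$ is much larger than $W$ we have to modify $G$, and a quantitative lower bound for $\Delta\log W$ compensates for the modification when $p\ge2$. These identities are derived in Section 3.

The price of a moving weight is a term containing $Y_t$. Its diffusive part has a favorable structure in dimensions one and two. Its consumption part is cubic, and is not small when the mass is large. We absorb it by replacing $\phi^2/2$ with a convex function of $\phi$ that also depends on $r$. The resulting errors are controlled by a Hardy inequality in the mass variable, whose constant does not depend on $w$ or $\e$. For (G3), an invariant region plays the role of this construction. Both arguments are given in Section 4.

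In Section 5 we pass from the Lyapunov inequality to classical bounds and complete (G2) and (G3). The delicate point is the center of the disc, where a second functional of the same family gives a subcritical estimate for any mass.

\section{Main results and conjectures}
Throughout the paper $\Omega=B_R(0)\subset\R^n$. For $n=1$, radial means even. We assume that for some $q>\max\{n,2\}$
\begin{equation}\label{data}
\begin{gathered}
u_0,w_0\in W^{1,q}(\Omega)\mbox{ are radial},\qquad u_0\ge0,\qquad \int_\Omega u_0\,dx=m>0,\\
w_0>0\mbox{ in }\overline\Omega,\qquad w_0=b\mbox{ on }\partial\Omega,
\end{gathered}
\end{equation}
and we denote by $(U,W)$ the steady state \eqref{steady} with the same mass. Our main result is the following.

\begin{theorem}[Global stability of the boundary spike-layer]\label{th-low}
Let $n\in\{1,2\}$, $p\ge2$ and $m,b,R>0$. There are constants $\e_0,\omega>0$, depending only on $p$ and $mR^{2-n}$, with the following property. For every $\e\in(0,\e_0]$ and all data satisfying \eqref{data}, the problem \eqref{KS} has a unique global classical solution, and
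\begin{equation}\label{decay}
\|u(\cdot,t)-U\|_{C^2(\overline\Omega)}+\|w(\cdot,t)-W\|_{C^2(\overline\Omega)}\le Ce^{-\omega\e t/R^2}\quad\mbox{for all }t\ge1,
\end{equation}
where $C$ is independent of $t$.
\end{theorem}

The threshold $\e_0$ depends on the data only through the mass. The cells may initially be concentrated near the center, and $w_0$ may be arbitrarily large or arbitrarily close to zero inside $\Omega$. Our second result is valid in all dimensions $n\ge2$, under explicit hypotheses.

\begin{theorem}\label{th-high}
Let $n\ge2$, $p\ge2$, $b,R>0$ and $0<\e\le\frac12$. In addition to \eqref{data}, assume that $w_0\in C^2(\overline\Omega)$ is nondecreasing in $|x|$ and that
\begin{equation}\label{class}
\frac{1}{|B_r|}\int_{B_r(0)}u_0\,dx\le\frac{n}{24pR^2}\quad\mbox{for all }r\in(0,R].
\end{equation}
Then \eqref{KS} has a unique global classical solution, and \eqref{decay} holds with $\omega>0$ depending only on $n$ and $p$.
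\end{theorem}

\begin{remark}
The hypotheses on the data do not involve $\e$. Fix data covered by either theorem, for instance $(u_0,w_0)=(\bar u,b)$ with a constant $\bar u>0$, which is arbitrary if $n\le2$. By \eqref{decay} and Lemma \ref{lem-steady} below, the corresponding solutions $u_\e$ satisfy
\[
\lim_{\e\to0}\lim_{t\to\infty}\int_\Omega u_\e(x,t)\varphi(x)\,dx=\frac{m}{|\partial\Omega|}\int_{\partial\Omega}\varphi\qquad\mbox{for all }\varphi\in C(\overline\Omega).
\]
Hence the concentration of cells on the boundary is produced by the dynamics. Theorem \ref{th-low} also excludes nonstationary time-periodic radial solutions in its range of parameters.
\end{remark}

\begin{remark}
We do not treat nonradial data, the range $0<p<2$, or arbitrary data for $n\ge3$. The threshold $\e_0$ given by our proof is exponentially small for large $mR^{2-n}$. The local theorem of \cite{CLWY} has no restriction on $p$ and $\e$, so it is not contained in ours. The assumption $p\ge2$ is essential to our argument only through the inequality $2\e\Delta\log W\ge U$. We conjecture that Theorem \ref{th-low} holds for all $p>0$, and also for nonradial data in the disc.
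\end{remark}

\section{Reformulation and basic identities}

\subsection{Preliminary results}
Replacing $(u,w)$ by $(R^2u,b^{-1}w)(Rx,R^2t)$ leaves $p$ and $\e$ unchanged and multiplies the mass by $R^{2-n}$. We therefore assume that $R=b=1$, and we always assume that $p\ge2$. With $r=|x|$ we write
\[
d\mu=r^{n-1}dr,\qquad s=s(r)=-\int_r^1\varrho^{1-n}d\varrho\le0,\qquad ds=r^{1-n}dr.
\]
Thus $s=r-1$ if $n=1$ and $s=\log r$ if $n=2$. Integrals without limits are taken over $0<r<1$. From now on $m$ denotes $\int u_0\,d\mu$, the mass divided by $|\partial B_1|$. In Sections 3 and 4, the letters $C$ and $c$ denote positive constants which depend only on $n$ and $p$.

The diffusion matrix of \eqref{KS} is triangular with positive diagonal, so the existence, smoothness and continuation theorems of Amann \cite{Amann} apply to $(u,w-1)$. Together with the maximum principle and rotational invariance they give the following statement.

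\begin{proposition}[Local well-posedness]\label{local}
Under \eqref{data} there are $T\in(0,\infty]$ and a unique maximal solution $(u,w)\in C([0,T);W^{1,q}(\Omega))\cap C^\infty(\overline\Omega\times(0,T))$ of \eqref{KS} with $w>0$. It is radial, and $u\ge0$, $\int u\,d\mu=m$, $w\le\max w_0$. If $\|(u,w)\|_{C^2(\overline\Omega)}+\|1/w\|_{L^\infty}$ is bounded on $[t_0,T)$ for some $t_0\in(0,T)$, then $T=\infty$.
\end{proposition}

By \cite[Theorems 2.1 and 2.3]{CLWY}, the problem \eqref{steady} has a unique solution, and it is smooth, positive and radial with $U_r,W_r\ge0$. Set
\[
V=\log W,\qquad M(r)=\int_0^rU\,d\mu .
\]
The first inequality below is a quantitative form of the sign property $\Delta V>0$ proved in \cite[Lemma 6.1]{CLWY}.

\begin{lemma}\label{lem-steady}
For $0<r<1$ it holds that
\begin{gather}
2\e\Delta V\ge U,\label{st1}\\
M\le r^nU,\qquad M^2\le2\e r^{2n-2}U,\label{st2}\\
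M\le\frac{2\e}{1-r},\qquad U\le\frac{C\e}{(1-r)^2}.\label{st3}
\end{gather}
\end{lemma}

\begin{proof}
Since $W_r\ge0$, we have $\e W_{rr}\le\lambda W^{p+1}$. Multiplying by $W_r$ and integrating from $0$ gives $\e V_r^2\le\frac{2}{p+2}U$, a gradient bound of Modica type \cite{Modica}. Hence
\[
\e\Delta V=U-\e V_r^2\ge\frac{p}{p+2}U,
\]
which implies \eqref{st1} because $p\ge2$. Integrating \eqref{st1} yields $M\le2\e r^{n-1}V_r$. As $\e V_r^2\le U/2$, the second inequality in \eqref{st2} follows. The first one holds because $U$ is nondecreasing.

By \eqref{st2}, $-(1/M)_r=r^{n-1}U/M^2\ge1/(2\e)$, and integration over $(r,1)$ gives the bound for $M$ in \eqref{st3}. Finally, the monotonicity of $U$ implies $c(1-r)U(r)\le M(\frac{1+r}2)\le4\e/(1-r)$.
\end{proof}

We now introduce the variables
\begin{equation}\label{var}
\begin{gathered}
\phi=\int_0^r(u-U)\,d\mu,\qquad \psi=\log\frac Ww,\qquad y=e^{p\psi},\qquad h=\frac uU,\\
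Y=\frac1{\lambda w^p}=\frac yU,\qquad S=uY=hy,\qquad \ell=\frac{Y_r}{Y}=-p\frac{w_r}{w}.
\end{gathered}
\end{equation}
At the steady state $\phi=\psi=0$ and $y=h=S=1$. For any solution, $\phi$ vanishes at $r=0$ and $r=1$, $\psi$ vanishes at $r=1$, and
\begin{equation}\label{phibound}
-m\le-M\le\phi\le m .
\end{equation}
A direct computation from \eqref{KS} and \eqref{steady} shows that, for $0<t<T$,
\begin{align}
\phi_t&=r^{n-1}S_r/Y,\label{eqphi}\\
\psi_t&=\e\big(\Delta\psi+2V_r\psi_r-\psi_r^2\big)+u-U,\label{eqpsi}\\
Y_t&=\e\Big(\Delta Y-\frac{p+1}{p}\ell^2Y\Big)+pS.\label{eqY}
\end{align}

\subsection{The nutrient part of the functional}
Let $\psi_0=-\frac1p\log(p+1)$, and define $G$ by $G(0)=0$ and
\[
G'(\psi)=\begin{cases}e^{p\psi}-1,&\psi\ge\psi_0,\\[1mm] -\dfrac{p}{p+1}e^{\psi_0-\psi},\quad&\psi\le\psi_0.\end{cases}
\]
Then $G\in C^2(\R)$, $G(\psi)\ge c\psi^2$, and
\[
G''+G'=\big((p+1)e^{p\psi}-1\big)_+\ge0 .
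\]
We also set
\[
G_0(\psi)=G(\max\{\psi,\psi_0\}),\qquad g(\psi)=e^{p\psi}-1-G'(\psi).
\]
Both $g$ and $G-G_0$ vanish for $\psi\ge\psi_0$. For $\psi<\psi_0$ and $\xi=e^{\psi_0-\psi}>1$, we have $g=\frac{\xi^{-p}+p\xi}{p+1}-1>0$ and $G-G_0=\frac{p}{p+1}(\xi-1)$. Therefore
\begin{equation}\label{gG}
0\le g\le G-G_0\ \mbox{ on }\R,\qquad g\ge ce^{-\psi}\ \mbox{ for }\psi\le\psi_0-1 .
\end{equation}
The argument $\psi$ of these functions will usually be omitted.

\begin{lemma}\label{lem-G}
For $0<t<T$ it holds that
\begin{equation}\label{dG}
\frac d{dt}\int G\,d\mu\le-\e\int(G''+G')\psi_r^2\,d\mu-\int UG\,d\mu+\int G'\cdot(u-U)\,d\mu
\end{equation}
and
\begin{equation}\label{poinc}
\int r^{-1/2}G_0\,d\mu\le C\int(G''+G')\psi_r^2\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eqpsi} by $G'(\psi)$ and integrate by parts. There are no boundary terms, since $G(0)=G'(0)=0$. The drift term contributes $-2\e\int G\Delta V\,d\mu$, so \eqref{dG} follows from \eqref{st1}.

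Let $\Gamma(\psi)=\int_0^\psi(G''+G')^{1/2}$. Both $\Gamma^2$ and $G_0$ are positive for $\psi\ne0$, constant for $\psi\le\psi_0$, comparable to $\psi^2$ near $0$, and comparable to $e^{p\psi}$ near $+\infty$. Thus $G_0\le C\Gamma^2$. Since $\Gamma(\psi)=0$ at $r=1$, the Cauchy-Schwarz inequality gives
\[
\Gamma(\psi(r,t))^2\le|s(r)|\int(G''+G')\psi_r^2\,d\mu .
\]
As $|s|r^{n-1}\le1$, we obtain \eqref{poinc}.
\end{proof}

The next lemma contains the algebraic part of the argument. Its first assertion will control $u/U$ whatever the size of $w$. The second is the cancellation of the coupling terms, with a factor $\theta$ that is needed later. Put
\[
\kappa=\frac1{p+1},\qquad H(x)=\min\{x^2,|x|^{1+\kappa}\},\qquad H_1(x)=\min\{x^2,|x|\}.
\]
Note that $H_1\le H$, that $H(x+x')\le4H(x)+4H(x')$, and that the same inequality holds for $H_1$.

\begin{lemma}\label{lem-alg}
Let $\psi\in\R$, $y=e^{p\psi}$, $h\ge0$ and $0<\theta\le1$. Then
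\begin{equation}\label{alg1}
H(h-1)+H_1(hy-1)\le C\big(y(h-1)^2+gh+G_0\big).
\end{equation}
Moreover, $Q:=\big(\theta(hy-1)-G'\big)(h-1)+G$ satisfies
\begin{equation}\label{alg2}
Q\ge\frac\theta2y(h-1)^2+gh+G_0-\min\big\{C(\theta^{-1}-1)G_0,\ hy+1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi\ge\psi_0-1$, then $H(h-1)\le(h-1)^2\le Cy(h-1)^2$. If $\psi<\psi_0-1$, then $y\le1$, $G_0\ge c$ and $g\ge cy^{-1/p}$, whence
\[
H(h-1)\le1+h^{1+\kappa}=1+(yh^2)^\kappa(y^{-1/p}h)^{1-\kappa}\le3+2y(h-1)^2+Cgh .
\]
This bounds the first term in \eqref{alg1}. For the second, write $hy-1=y(h-1)+(y-1)$ and note that $H_1(y-1)\le CG_0$. If $y\le2$, then $H_1(y(h-1))\le2y(h-1)^2$. If $y>2$, then
\[
H_1(y(h-1))\le y|h-1|\le y(h-1)^2+y\le y(h-1)^2+CG_0 .
\]

Next, by the definition of $g$ and \eqref{gG},
\[
Q=\theta y(h-1)^2+g\cdot(h-1)+G-X\ge\theta y(h-1)^2+gh+G_0-X,
\]
where $X=(1-\theta)(y-1)(h-1)$. Clearly $X\le hy+1$. If $\psi\ge\psi_0$, then $(y-1)^2/y\le CG_0$, and Young's inequality gives
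\[
X\le\frac\theta2y(h-1)^2+\frac{(1-\theta)^2}{2\theta}\frac{(y-1)^2}{y}\le\frac\theta2y(h-1)^2+C(\theta^{-1}-1)G_0 .
\]
If $\psi<\psi_0$, then $(1-y)(1-h)\le1$, so $X\le1-\theta\le C(\theta^{-1}-1)G_0$. This proves \eqref{alg2}.
\end{proof}

\subsection{The cell part of the functional}
Let $f\ge0$ be a convex $C^1$ function on $[-m,m]$ which is piecewise $C^2$ and satisfies $f(0)=0$. Let $\sigma>-1$ if $n\le2$ and $\sigma=0$ if $n\ge3$. We define
\[
\cF_{\sigma,f}=\int Ye^{\sigma s}f(\phi)\,ds,\qquad
\cI_{\sigma,f}=\int\Big(\Delta Y-\frac{p+1}p\ell^2Y\Big)e^{\sigma s}f(\phi)\,ds .
\]
Since $\phi=O(r^n)$ as $r\to0$ and $f(\phi)=O(\phi^2)$, these integrals converge, and all boundary terms at $r=0$ below vanish. Those at $r=1$ vanish because $\phi(1,t)=0$. The value assigned to $f''$ at a jump is irrelevant, as $u=U$ almost everywhere on each level set of $\phi$.

\begin{lemma}\label{lem-F}
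For $0<t<T$ it holds that
\begin{equation}\label{dF}
\begin{split}
\frac d{dt}\cF_{\sigma,f}={}&-\int(S-1)(u-U)e^{\sigma s}f''(\phi)\,d\mu-\int(S-1)e^{\sigma s}(\sigma f'-pf)(\phi)\,ds\\
&+p\int e^{\sigma s}f(\phi)\,ds+\e\cI_{\sigma,f}.
\end{split}
\end{equation}
If $n\le2$, then, with the convention $f'^2/f=0$ where $f=0$,
\begin{equation}\label{I}
\cI_{\sigma,f}\le\int Ye^{\sigma s}\frac{f'^2}{2f}(\phi)\,(u-U)^2d\mu-\frac{(\sigma+2-2n)^2}{p+2}\int r^{2-2n}Ye^{\sigma s}f(\phi)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqphi} and \eqref{eqY},
\[
\frac d{dt}\cF_{\sigma,f}=\int e^{\sigma s}f'(\phi)(S-1)_r\,dr+p\int Se^{\sigma s}f(\phi)\,ds+\e\cI_{\sigma,f}.
\]
An integration by parts in the first term gives \eqref{dF}.

Let $n\le2$ and $A=e^{\sigma s}r^{2-2n}$, so that $e^{\sigma s}ds=A\,d\mu$. Then $\gamma:=A_r/A=(\sigma+2-2n)r^{1-n}$. Integrating by parts, we find
\[
\cI_{\sigma,f}=-\int YA\Big[\ell(\gamma f+f'\phi_r)+\frac{p+1}p\ell^2f\Big]d\mu .
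\]
Since $r^{n-1}\gamma$ is constant, we also have
\[
0=\int(r^{n-1}\gamma YAf)_r\,dr=\int YA\big[\gamma(\ell+\gamma)f+\gamma f'\phi_r\big]d\mu .
\]
Subtracting the second identity from the first yields
\[
\cI_{\sigma,f}=-\int YA\Big[\Big((\ell+\gamma)^2+\frac{\ell^2}p\Big)f+(\ell+\gamma)f'\phi_r\Big]d\mu .
\]
Now \eqref{I} follows from $A\phi_r^2=e^{\sigma s}(u-U)^2$ and the elementary inequalities
\[
|(\ell+\gamma)f'\phi_r|\le\frac12(\ell+\gamma)^2f+\frac{f'^2}{2f}\phi_r^2,\qquad \frac12(\ell+\gamma)^2+\frac{\ell^2}p\ge\frac{\gamma^2}{p+2}.\qedhere
\]
\end{proof}

\section{The Lyapunov functional}

\subsection{Arbitrary data in dimensions one and two}
In this subsection $n\le2$. For the choice $f=\phi^2/2$, $\sigma=0$, the identity \eqref{dF} contains the term $\frac p2\int S\phi^2ds$, which we cannot control when $m$ is large. The terms containing $S$ in the second integral of \eqref{dF} have the good sign where $\sigma f'\ge pf$. On the other hand, \eqref{alg2} is useful near equilibrium only if $e^{\sigma s}f''$ is close to $1$. To meet both requirements we split $\phi^2/2$ into two convex parts with different weights.

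Let $\alpha\in(0,\kappa/2]$ be a small number, to be fixed in terms of $p$ alone. Note that $\alpha\le1/6$. Set
\[
\Lambda=\frac{2p}\alpha,\qquad \delta=\frac{e^{-\Lambda m}}{\Lambda},\qquad K=3+pm .
\]
We write $C_*,c_*$ for positive constants which depend on $p$, $\alpha$ and $m$, but not on $\e$ or on the solution. Define $f_1,f_2$ on $[-m,m]$ by
\[
f_1(0)=0,\qquad f_1'(\phi)=\begin{cases}\phi,&\phi\le\delta,\\ \delta e^{\Lambda(\phi-\delta)},\ &\phi>\delta,\end{cases}\qquad f_2(\phi)=\frac{\phi^2}2-f_1(\phi).
\]
Then $e^{-\Lambda m}\le f_1''\le1$, where we put $f_1''(\delta)=1$. Hence $f_1$ and $f_2$ are convex and nonnegative with $f_i''\le1$, and consequently $f_i'^2\le2f_i$. Moreover,
\begin{equation}\label{growth}
\Lambda f_1\le f_1'\quad\mbox{and}\quad f_2\le mf_2'\qquad\mbox{on }[0,m].
\end{equation}
The second inequality follows from convexity. The first follows from $\Lambda\delta\le1$, since $\Lambda f_1=\Lambda\phi^2/2$ for $\phi\le\delta$ and $\Lambda f_1=f_1'-\delta+\Lambda\delta^2/2$ for $\phi>\delta$.

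Our Lyapunov functional is
\begin{equation}\label{E}
\cE=\cF+\int G(\psi)\,d\mu,\qquad \cF=\cF_{\alpha,f_1}+\cF_{K,f_2}.
\end{equation}
The coefficients that appear in its derivative are
\[
\theta=e^{\alpha s}f_1''(\phi)+e^{Ks}f_2''(\phi),\qquad E=e^{\alpha s}(\alpha f_1'-pf_1)(\phi)+e^{Ks}(Kf_2'-pf_2)(\phi).
\]
From $f_1''+f_2''=1$ and \eqref{growth} we obtain
\begin{gather}
\max\{e^{Ks},e^{-\Lambda m}e^{\alpha s}\}\le\theta\le e^{\alpha s}\le1,\qquad E\ge0\ \mbox{ where }\phi\ge0,\label{th1}\\
\theta=e^{\alpha s}\quad\mbox{and}\quad E=e^{\alpha s}\Big(\alpha\phi-\frac p2\phi^2\Big)\qquad\mbox{where }\phi\le\delta,\label{th2}\\
\frac{\alpha\delta}2e^{\alpha s}\le E\le K\phi e^{\alpha s}\qquad\mbox{where }\phi>\delta.\label{th3}
\end{gather}
We define the dissipation by
\begin{equation}\label{D}
\cD=\int\Big(\theta Y(u-U)^2+gu+UG_0+\e(G''+G')\psi_r^2\Big)d\mu ,
\end{equation}
and note that $Y(u-U)^2=Uy(h-1)^2$. Since $r^n\le r^{2n-2}$ for $n\le2$, the estimates \eqref{st2} can be written as
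\begin{equation}\label{Mds}
M\,ds\le U\,d\mu,\qquad M^2ds\le2\e U\,d\mu .
\end{equation}

We first show that $\cD$ controls $\phi$. It is important that the constant in \eqref{hardy1} does not depend on $\alpha$.

\begin{lemma}\label{lem-hardy}
For $0<t<T$ it holds that
\begin{align}
\int_{\{\phi\le\delta\}}H(\phi/M)e^{\alpha s}U\,d\mu&\le C\cD,\label{hardy1}\\
\int\phi^2e^{\alpha s}ds&\le C_*\e^\kappa\cD.\label{hardy2}
\end{align}
\end{lemma}

\begin{proof}
For a bounded function $\zeta$ on $(0,1)$ let $\mathcal A\zeta=M^{-1}\int_0^r\zeta U\,d\mu$. We claim that
\begin{equation}\label{hardy0}
\int H(\mathcal A\zeta)e^{\alpha s}U\,d\mu\le C\int H(\zeta)e^{\alpha s}U\,d\mu .
\end{equation}
Take $\tau=M(r)\in(0,m)$ as the independent variable and write $\varpi(\tau)=e^{\alpha s}$. Then $d\tau=U\,d\mu$ and $\mathcal A\zeta(\tau)=\int_0^1\zeta(\vartheta\tau)\,d\vartheta$. By \eqref{Mds} we have $\tau\varpi'\le\alpha\varpi$, so that $\varpi(\tau)\le\vartheta^{-\alpha}\varpi(\vartheta\tau)$ for $0<\vartheta<1$. Minkowski's inequality gives
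\[
\|\mathcal A\zeta\|_{L^k(\varpi d\tau)}\le\int_0^1\vartheta^{-(1+\alpha)/k}d\vartheta\ \|\zeta\|_{L^k(\varpi d\tau)}\le C\|\zeta\|_{L^k(\varpi d\tau)},\qquad k\in\{1+\kappa,2\},
\]
because $\alpha\le\kappa/2$. Split $\zeta=\zeta_1+\zeta_2$ with $\zeta_1=\zeta\mathbf 1_{\{|\zeta|\le1\}}$. Then $H(\zeta)=\zeta_1^2+|\zeta_2|^{1+\kappa}$ and $H(\mathcal A\zeta)\le4|\mathcal A\zeta_1|^2+4|\mathcal A\zeta_2|^{1+\kappa}$. This proves \eqref{hardy0}.

For $\zeta=(h-1)\mathbf 1_{\{\phi<\delta\}}$ we have $\mathcal A\zeta=\min\{\phi,\delta\}/M$. By \eqref{alg1} and \eqref{th2}, the right-hand side of \eqref{hardy0} is then at most $C\cD$, which gives \eqref{hardy1}. For $\zeta=h-1$ we use \eqref{th1} in place of \eqref{th2} and get
\[
\int H(\phi/M)e^{\alpha s}U\,d\mu\le C_*\cD .
\]
Since $|\phi|\le m$ and $M\le m$, we have $\phi^2\le m^{1-\kappa}M^{1+\kappa}H(\phi/M)$. Interpolation in \eqref{Mds} gives $M^{1+\kappa}ds\le(2\e)^\kappa U\,d\mu$, and \eqref{hardy2} follows.
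\end{proof}

\begin{proposition}\label{prop-low}
Let $n\le2$. There is $\alpha\in(0,\kappa/2]$ depending only on $p$, and there are $\e_0\in(0,\frac12]$ and $c_*>0$ depending only on $p$ and $m$, such that for $\e\le\e_0$ every solution given by Proposition \ref{local} satisfies
\begin{equation}\label{lyap}
\frac{d\cE}{dt}+c_*(\cD+\e\cF)\le0\qquad\mbox{for }0<t<T.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cI=\cI_{\alpha,f_1}+\cI_{K,f_2}$. Adding \eqref{dG} and the two identities \eqref{dF}, we get
\[
\frac{d\cE}{dt}\le-\int UQ\,d\mu-\e\int(G''+G')\psi_r^2d\mu-\int(S-1)E\,ds+\frac p2\int\phi^2e^{\alpha s}ds+\e\cI,
\]
with $Q$ as in Lemma \ref{lem-alg}. Let $\cB=\{r:\ \phi>\delta,\ s<-\alpha/K\}$. We apply \eqref{alg2}, using the second entry of the minimum on $\cB$ and the first entry elsewhere. This gives
\begin{equation}\label{split}
\frac{d\cE}{dt}\le-\frac12\cD+J_1+J_2+J_3+\e\cI,
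\end{equation}
where
\begin{align*}
J_1&=C\int_{\cB^c}(\theta^{-1}-1)UG_0\,d\mu,\qquad J_2=-\int_{\{\phi\le\delta\}}(S-1)E\,ds,\\
J_3&=\int_{\cB}U(S+1)\,d\mu-\int_{\{\phi>\delta\}}(S-1)E\,ds+\frac p2\int\phi^2e^{\alpha s}ds .
\end{align*}

\noindent{\bf Step 1} (estimate of $J_1$). At a point of $\cB^c$, either $\theta=e^{\alpha s}$ or $\theta\ge e^{Ks}\ge e^{-\alpha}$. In both cases
\[
\theta^{-1}-1\le e^{\alpha(1-s)}-1\le\alpha(1-s)e^{(1-s)/6}\le C\alpha r^{-1/2}.
\]
By \eqref{st3}, $U\le C\e$ for $r\le1/2$. Hence \eqref{poinc} yields
\[
J_1\le C\alpha\Big(\int UG_0\,d\mu+\e\int r^{-1/2}G_0\,d\mu\Big)\le C\alpha\cD .
\]

\noindent{\bf Step 2} (estimate of $J_2$). We use the fact that $|xx'|\le H_1(x)+H_1(x')$ whenever $\min\{|x|,|x'|\}\le1$. If $0\le\phi\le\delta$, then $0\le E\le\alpha\phi e^{\alpha s}$, and $-(S-1)E$ can be positive only if $0\le S<1$. If $\phi<0$, then $|\phi/M|\le1$ by \eqref{phibound}, and $|E|\le(\alpha+pM)|\phi|e^{\alpha s}$. In both cases
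\[
-(S-1)E\le(\alpha M+pM^2)e^{\alpha s}\big(H_1(S-1)+H_1(\phi/M)\big).
\]
It follows from \eqref{Mds}, \eqref{alg1}, \eqref{th2} and \eqref{hardy1} that
\[
J_2\le(\alpha+2p\e)\int_{\{\phi\le\delta\}}\big(H_1(S-1)+H(\phi/M)\big)e^{\alpha s}U\,d\mu\le C(\alpha+\e)\cD .
\]

\noindent{\bf Step 3} (estimate of $J_3$). On $\cB$ we have $r\le e^{-\alpha/K}$, so $U\le C_*\e$ by \eqref{st3}. Also $d\mu\le2e^{\alpha s}ds$ on $(0,1)$. If $\e$ is small in terms of $p,\alpha,m$, then \eqref{th3} gives $U\,d\mu\le E\,ds$ on $\cB$. The terms of $J_3$ that contain $S$ then have a nonpositive sum. By \eqref{th3} and \eqref{hardy2},
\[
J_3\le2\int_{\{\phi>\delta\}}E\,ds+\frac p2\int\phi^2e^{\alpha s}ds\le\Big(\frac{2K}\delta+\frac p2\Big)\int\phi^2e^{\alpha s}ds\le C_*\e^\kappa\cD .
\]

\noindent{\bf Step 4} (conclusion). We have $|\sigma+2-2n|\ge\alpha$ for $\sigma\in\{\alpha,K\}$. Thus \eqref{I}, the inequalities $f_i'^2\le2f_i$ and \eqref{th1} give
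\[
\cI\le2e^{\Lambda m}\cD-\frac{\alpha^2}{p+2}\cF .
\]
Substituting these estimates into \eqref{split}, we arrive at
\[
\frac{d\cE}{dt}\le-\Big(\frac12-C\alpha-C_*\e^\kappa\Big)\cD-\frac{\alpha^2\e}{p+2}\cF .
\]
We first fix $\alpha$ so that $C\alpha\le1/8$. Then we choose $\e_0\le1/2$ so that Step 3 applies and $C_*\e_0^\kappa\le1/8$. This proves \eqref{lyap}.
\end{proof}

\subsection{An invariant region in all dimensions}
In this subsection the hypotheses of Theorem \ref{th-high} are in force. Let $N(r,t)=\int_0^ru\,d\mu$. Condition \eqref{class} reads $pN(r,0)\le r^n/24$. The next proof combines $\ell$ and $N$ so that $u_r$ drops out of the equation. This is similar in spirit to the effective viscous flux used for the Cole-Hopf transformed system in \cite{PWZZ}.

\begin{lemma}\label{lem-inv}
For $0\le r\le1$ and $0\le t<T$ it holds that $pN\le r^n/12$ and $\ell\le2/3$.
\end{lemma}

\begin{proof}
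The function $N/r^n$ is continuous on $[0,1]\times[0,T)$. So is $\ell$, by parabolic $L^q$ theory, since $w_0\in C^2(\overline\Omega)$. Let $[0,T_1)$, with $0<T_1\le T$, be the largest such interval on which $pN\le r^n/12$. Put
\[
k=\frac1{1-\e}\le2,\qquad a=\frac{kpN}{r^{n-1}},\qquad P=\ell-a,\qquad \mathcal L=\partial_r^2+\frac{n-1}r\partial_r-\frac{n-1}{r^2}.
\]
From \eqref{KS} and the definition of $N$ we compute
\begin{gather*}
\ell_t=\e\mathcal L\ell-\frac{2\e}p\ell\ell_r+pu_r,\qquad a_t=kp(u_r+u\ell),\\
\mathcal La=kpu_r,\qquad a_r=kp\Big(u-(n-1)\frac N{r^n}\Big).
\end{gather*}
Since $\e k+1-k=0$, it follows that
\[
P_t=\e\mathcal LP-\frac{2\e}p\ell P_r-k(p+2\e)u\ell+2k\e(n-1)\ell\frac N{r^n}.
\]
We have $P\le0$ at $t=0$ and $P=0$ at $r=0$. Also $P\le0$ at $r=1$, because $w\le1=w(1,t)$. Suppose that $P$ reaches the value $1/2$ for the first time at a point of $(0,1)\times(0,T_1)$. There $0\le a\le1/6$, $1/2\le\ell\le2/3$ and $N/r^n\le1/24$, so that
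\[
0\le P_t\le\e(n-1)\Big(-\frac1{2r^2}+\frac19\Big)<0 .
\]
This is impossible. Hence $\ell\le2/3$ for $t<T_1$.

Since $N_r\ge0$, for $t<T_1$ we have
\[
N_t=N_{rr}-\frac{n-1}rN_r+\ell N_r\le N_{rr}-\frac{n-1}rN_r+\frac23N_r .
\]
The right-hand side vanishes for the function $\overline N(r)=\frac n{24p}\int_0^re^{2(1-\varrho)/3}\varrho^{n-1}d\varrho$. Moreover $N\le\overline N$ at $t=0$, at $r=0$ and at $r=1$. The comparison principle gives $pN\le p\overline N\le e^{2/3}r^n/24$ for $t<T_1$. As $e^{2/3}<2$, we conclude that $T_1=T$.
\end{proof}

\begin{proposition}\label{prop-high}
Under the hypotheses of Theorem \ref{th-high}, let $\cF=\frac12\int Y\phi^2ds$ and $\cE=\cF+\int G\,d\mu$, and define $\cD$ by \eqref{D} with $\theta=1$. Then \eqref{lyap} holds with $c_*=1/10$.
\end{proposition}

\begin{proof}
Let $\cI=\cI_{0,\phi^2/2}$ and $\cD_1=\int Y(u-U)^2d\mu\le\cD$. By \eqref{dG}, \eqref{dF} and \eqref{alg2} with $\theta=1$,
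\[
\frac{d\cE}{dt}\le-\frac12\cD+\frac p2\int uY\phi^2ds+\e\cI .
\]
Lemma \ref{lem-inv} gives $Y(r)\le2Y(\varrho)$ for $\varrho\le r$. Thus $Y\phi^2\le\frac2nr^n\cD_1$ by the Cauchy-Schwarz inequality. It follows that $\cF\le\cD_1$ and
\[
\frac p2\int uY\phi^2ds\le\frac{p\cD_1}n\int ur\,dr=\frac{p\cD_1}n\Big(N(1,t)+(n-2)\int Nr^{1-n}dr\Big)\le\frac{\cD_1}{24}.
\]
Next set $j=r^{1-n}\phi$, so that $u-U=j_r+(n-1)j/r$. Integrating by parts, we find
\begin{align*}
\cI&=-\int Y\Big(\ell jj_r+\frac{p+1}{2p}\ell^2j^2\Big)d\mu\le\frac12\int Yj_r^2\,d\mu,\\
\cD_1&=\int Y\Big(j_r^2+(n-1)(1-r\ell)\frac{j^2}{r^2}\Big)d\mu\ge\int Yj_r^2\,d\mu .
\end{align*}
Hence $\e\cI\le\cD_1/4$, and $d\cE/dt\le-\frac5{24}\cD\le-\frac1{10}(\cD+\e\cF)$.
\end{proof}

\section{Global existence and nonlinear stability}
In this section $(u,w)$ is a solution under the hypotheses of Theorem \ref{th-low}, with $\e_0$ from Proposition \ref{prop-low}, or under those of Theorem \ref{th-high}. We fix $t_0\in(0,T)$. The constants $C,c$ may now depend on $\e$ and on the solution, but not on $t\in[t_0,T)$. Since $w\le\max w_0$, we have
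\begin{equation}\label{basic}
Y\ge c,\qquad y\ge c,\qquad G\le CG_0 .
\end{equation}
Moreover, \eqref{lyap} shows that $\int_{t_0}^T\cD\,dt<\infty$.

\subsection{A subcritical estimate in the disc}
For $n=2$ the space-time $L^2$ norm of $u$ is scale invariant. The dissipation in Proposition \ref{prop-low} controls it only with the weight $r^\alpha$, which is not enough for regularity at the origin. The next lemma replaces this weight by a negative power of $r$.

\begin{lemma}\label{lem-sub}
Let $n=2$ in Theorem \ref{th-low}. Then there is $\eta\in(0,\frac12]$ such that
\[
\int_{t_0}^T\!\!\int r^{-\eta}(u-U)^2d\mu\,dt<\infty .
\]
\end{lemma}

\begin{proof}
Let $\e_1=4\e/(p+2)$, and choose $\eta\in(0,\frac12]$ and $\beta>0$ with $\sqrt2\eta+p/\beta\le\sqrt{\e_1/2}$. We apply Lemma \ref{lem-F} with $\sigma=-\eta$ and $f(\phi)=\cosh(\beta\phi)-1$. This function satisfies $f'^2\le2ff''$ and $\beta^2f\le f''$. Put $v=r^2(u-U)$, so that $S-1=r^{-2}Yv+y-1$. Since $d\mu=r^2ds$ and $\e\le1/2$, the relations \eqref{dF} and \eqref{I} give
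\begin{align*}
\frac d{dt}\cF_{-\eta,f}\le{}&-\int r^{-\eta-2}Y\Big[\frac12f''v^2+\e_1f-(\eta f'+pf)v\Big]ds\\
&+\int r^{-\eta}|y-1|\,|f''v-\eta f'-pf|\,ds+p\int r^{-\eta}f\,ds .
\end{align*}
By the choice of $\eta$ and $\beta$,
\[
|(\eta f'+pf)v|\le\sqrt{\e_1ff''/2}\;|v|\le\frac14f''v^2+\frac{\e_1}2f .
\]
The square bracket is therefore at least $c(v^2+\phi^2)$. As $|\phi|\le m$, we also have $|f''v-\eta f'-pf|\le C(|v|+|\phi|)$ and $f\le C\phi^2$. Young's inequality now yields
\begin{equation}\label{sub}
\frac d{dt}\cF_{-\eta,f}+c\int r^{-\eta}Y(u-U)^2d\mu\le C\int r^{-\eta}\frac{(y-1)^2}Yd\mu+C\int r^{-\eta}\phi^2ds .
\end{equation}
By \eqref{basic}, $(y-1)^2/Y=U(y-1)^2/y\le CG_0$. So the first term on the right is at most $C\cD$, in view of \eqref{poinc}. The same is true of the second term, because \eqref{th1} and \eqref{basic} imply
\[
\phi^2\le\frac{r^{2-\alpha}}{2-\alpha}\int\varrho^\alpha(u-U)^2d\mu(\varrho)\le Cr\cD .
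\]
Integrating \eqref{sub} over $(t_0,T)$ and using $Y\ge c$ finishes the proof.
\end{proof}

\subsection{Uniform bounds}
We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, and $e^{\tau\Delta}$ for the Dirichlet heat semigroup. Its kernel is bounded by the Gaussian kernel, it decays exponentially in $L^\infty$, and (cf. \cite{QS})
\begin{equation}\label{semi}
\|\nabla e^{\tau\Delta}\varphi\|_{k_2}\le C\tau^{-\frac12-\frac n2(\frac1{k_1}-\frac1{k_2})}e^{-c\tau}\|\varphi\|_{k_1},\qquad1<k_1\le k_2<\infty .
\end{equation}

\begin{lemma}\label{lem-w}
For $t\in[t_0,T)$ it holds that $w\ge c$ and $\|\nabla w\|_{2n}\le C$.
\end{lemma}

\begin{proof}
The function $z=-\log w$ vanishes on $\partial\Omega$ and satisfies $z_t\le\e\Delta z+u$. Hence
\begin{align}
z(t)&\le\|z(t_0)\|_\infty+\int_{t_0}^t\|e^{\e(t-\tau)\Delta}u(\tau)\|_\infty d\tau,\label{duh1}\\
w(t)-1&=e^{\e(t-t_0)\Delta}(w(t_0)-1)-\int_{t_0}^te^{\e(t-\tau)\Delta}(uw)(\tau)\,d\tau.\label{duh2}
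\end{align}

{\it Case 1: $n=1$, or the setting of Theorem \ref{th-high}.} We claim that
\[
\int_{B_\varrho(x)\cap\Omega}u\le C\varrho^{n-1}\qquad\mbox{for all }x\in\Omega,\ \varrho>0 .
\]
For $n=1$ or $\varrho\ge1$ this follows from mass conservation. Otherwise we use the bound $N\le Cr^n$ of Lemma \ref{lem-inv}. If $|x|\le2\varrho$, the integral is at most $C\varrho^n$. If $|x|>2\varrho$, then $B_\varrho(x)\subset B_{2|x|}(0)$, and $B_\varrho(x)$ covers a fraction at most $C(\varrho/|x|)^{n-1}$ of each sphere centered at the origin. As $u$ is radial, the claim follows.

The claim and the Gaussian bound give $\|e^{\tau\Delta}u(t)\|_\infty\le C\tau^{-1/2}e^{-c\tau}$, so $z\le C$ by \eqref{duh1}. Interpolating with $\|e^{\tau\Delta}u(t)\|_1\le C$ and using \eqref{semi}, we obtain
\[
\|\nabla e^{\tau\Delta}(uw)(t)\|_{2n}\le C\tau^{-1/2}e^{-c\tau}\|e^{\tau\Delta/2}u(t)\|_{2n}\le C\tau^{-1+\frac1{4n}}e^{-c\tau}.
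\]
The gradient bound now follows from \eqref{duh2}.

{\it Case 2: $n=2$ in Theorem \ref{th-low}.} The average of the Gaussian kernel at time $\tau$ over any circle of radius $\varrho$ is at most
\[
C\min\{\tau^{-1},\tau^{-1/2}\varrho^{-1}\}\le C\tau^{-1+\eta/2}\varrho^{-\eta}.
\]
By Jensen's inequality, every radial function $\varphi$ therefore satisfies
\[
\|e^{\tau\Delta}\varphi\|_\infty^2\le C\tau^{-1+\eta/2}e^{-c\tau}\int r^{-\eta}\varphi^2d\mu .
\]
We write $u=U+(u-U)$ in \eqref{duh1}. The Cauchy-Schwarz inequality in time and Lemma \ref{lem-sub} then give $z\le C$.

Let $I\subset[t_0,T)$ be any interval of length at most one. Lemma \ref{lem-sub} implies $\int_I\|u\|_2^2\,dt\le C$. Testing the second equation of \eqref{KS} with $-\Delta w$, we get
\[
\frac d{dt}\|\nabla w\|_2^2+\e\|\Delta w\|_2^2\le C\|u\|_2^2 .
\]
Since $\|w-1\|_{H^2}\le C\|\Delta w\|_2$, this shows that $\|\nabla w\|_2\le C$ and $\int_I\|w\|_{H^2}^2dt\le C$. Ladyzhenskaya's inequality $\|\varphi\|_4^2\le C\|\varphi\|_2\|\varphi\|_{H^1}$ then gives $\int_I\|\nabla w\|_4^4\,dt\le C$. Testing the first equation with $u$ and using $w\ge c$, we find
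\[
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|\nabla w\|_4\|u\|_2^{1/2}\|u\|_{H^1}^{3/2}\le\|\nabla u\|_2^2+C(1+\|\nabla w\|_4^4)\|u\|_2^2 .
\]
By the uniform Gronwall lemma, $\|u\|_2\le C$. Finally, \eqref{duh2} and \eqref{semi} with $(k_1,k_2)=(2,4)$ give $\|\nabla w\|_4\le C$.
\end{proof}

\begin{lemma}\label{lem-smooth}
We have $T=\infty$, and $(u,w)(\cdot,t)$ is bounded in $C^3(\overline\Omega)$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $e^{\tau\Delta_N}$ be the Neumann heat semigroup. By the zero-flux condition, for $\varphi\in C_c^\infty(\Omega)$ and $0<\tau\le t-t_0$,
\[
\int_\Omega u(t)\varphi\,dx=\int_\Omega u(t-\tau)e^{\tau\Delta_N}\varphi\,dx+p\int_0^\tau\!\!\int_\Omega\Big(\frac uw\nabla w\Big)(t-\tau')\cdot\nabla e^{\tau'\Delta_N}\varphi\,dx\,d\tau' .
\]
For $\tau\le1$ one has $\|e^{\tau\Delta_N}\varphi\|_\infty\le C\tau^{-n/2}\|\varphi\|_1$ and $\|\nabla e^{\tau\Delta_N}\varphi\|_{2n/(2n-1)}\le C\tau^{-3/4}\|\varphi\|_1$ (cf. \cite[Lemma 1.3]{W10}). By duality and Lemma \ref{lem-w},
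\[
\|u(t)\|_\infty\le\|u(t_0)\|_\infty+C\tau^{-n/2}+C\tau^{1/4}\sup_{[t_0,t]}\|u\|_\infty\qquad\mbox{for all }\tau\in(0,1].
\]
Here, if $t-t_0<\tau$, we have used the identity with $t-t_0$ in place of $\tau$. Choosing $\tau$ small shows that $u$ is bounded.

We now apply linear parabolic theory \cite{LSU} on time intervals of bounded length. The $L^q$ estimates give a H\"older bound for $\nabla w$. The first equation then has a bounded drift, so $u$ is bounded in a H\"older norm. Schauder estimates, applied alternately to the Dirichlet problem for $w$ and to the oblique derivative problem for $u$, bound the higher derivatives uniformly on $[t_0,T)$. By Proposition \ref{local}, $T=\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{th-low} and \ref{th-high}}
Global existence and uniqueness follow from Proposition \ref{local} and Lemma \ref{lem-smooth}. In both settings \eqref{lyap} holds, by Proposition \ref{prop-low} or Proposition \ref{prop-high}. Combining it with \eqref{poinc}, we get
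\begin{equation}\label{final}
\frac{d\cE}{dt}+\omega_1\e\Big(\cF+\int G_0\,d\mu\Big)\le0 .
\end{equation}
The constant $\omega_1>0$ depends only on $p,m$ in Theorem \ref{th-low}, and only on $n,p$ in Theorem \ref{th-high}. From the definition of $\cE$ and \eqref{basic} we also have
\begin{equation}\label{coer}
\|\phi\|_{L^2(0,1)}^2+\|\psi\|_2^2\le C\cE .
\end{equation}

Since $G\le CG_0$ along the solution, \eqref{final} implies that $\cE(t)\to0$. By \eqref{coer} and Lemmas \ref{lem-w} and \ref{lem-smooth}, $\psi\to0$ uniformly in $\overline\Omega$. For large $t$ we therefore have $\psi>\psi_0$, so that $G=G_0$. Then \eqref{final} improves to $\cE(t)\le Ce^{-\omega_1\e t}$.

By Lemma \ref{lem-smooth}, $\phi$ is bounded in $H^2(0,1)$. Hence
\[
\|u-U\|_1\le C\|\phi_r\|_{L^2(0,1)}\le C\|\phi\|_{L^2(0,1)}^{1/2},\qquad \|w-W\|_1\le C\|\psi\|_2 .
\]
Both quantities are at most $Ce^{-\omega_1\e t/4}$ by \eqref{coer}. The interpolation inequality
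\[
\|\varphi\|_{C^2(\overline\Omega)}\le C\|\varphi\|_1^{\frac1{n+3}}\|\varphi\|_{C^3(\overline\Omega)}^{\frac{n+2}{n+3}}
\]
and Lemma \ref{lem-smooth} now give \eqref{decay} for $R=b=1$, with $\omega=\omega_1/(4n+12)$. Undoing the scaling completes the proofs of both theorems. \qed

\end{document}
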